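# Griffith's Criterion for a Running Crack as a Small Horizon Limit of Peridynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the equation of motion of a crack front from a peridynamic model. The material has the softening bonds of Lipton's model, together with an unbreakable stiffness along a family of parallel planes. There is no crack variable, weak interface or damping. We prove that a regular planar crack motion, slower than the wave speed of the reinforcement, is the small horizon limit of the peridynamic evolutions if and only if its front obeys the dynamic Griffith criterion. The result holds in every dimension $d\ge2$ and for curved, accelerating fronts. The reinforcement can be balanced so that the limit is isotropic with the original modulus and toughness, and every subsonic speed can then be reached. Without reinforcement we show that the criterion can fail.

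## 1. Introduction

In peridynamics [18] cracks form through the softening of bonds, and no separate law is imposed on them. The central question about the small horizon limit is whether the classical law of crack motion emerges. That law equates the dynamic energy release rate with the toughness [8]. Lipton [13] showed, under hypotheses on the unstable bonds, that limits of antiplane evolutions satisfy the wave equation and an energy inequality. These properties do not determine the crack, since they allow it to stay at rest under any load. Here we obtain the missing law for a layered version of his model.

Write $x=(x',h)\in\mathbb R^{d-1}\times\mathbb R$, and call $x'$ horizontal and $h$ vertical. The displacement $u$ is scalar. For $\xi$ in the unit ball set
$$\ell=\epsilon|\xi|,\qquad e=\frac{\xi}{|\xi|},\qquad d\nu=|\xi|J(|\xi|)\,d\xi,\qquad D^\epsilon u=\frac{u(x+\epsilon\xi)-u(x)}{\ell}.$$
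The influence function $J\ge0$ is bounded, and is bounded away from zero on some interval. The potential $f$ is smooth and concave on $[0,\infty)$, with $f(0)=0$ and limit $f_\infty\in(0,\infty)$. We assume that $F(s)=f(s^2)$ has bounded second and third derivatives and that $sF''(s)\to0$ at infinity. Multiples of $1-\mathrm e^{-k}$ and $\arctan k$ are examples. Units are chosen so that the density is $1$, $f'(0)=\frac12$ and $\int e\otimes e\,d\nu=I$.

With $s=D^\epsilon u$, the bond energy density of [13], the bond force and the stress are
$$p^\epsilon=\int \ell^{-1}f(\ell s^2)\,d\nu,\qquad g=2f'(\ell s^2)s,\qquad \sigma=\int g\,e\,d\nu .$$
For $\kappa\ge0$ and $0\le\lambda<1$ the potential energy is
$$\mathcal P^\epsilon(u)=\int\Big(W^\epsilon+\frac\kappa2|\nabla'u|^2\Big)dx,\qquad W^\epsilon=p^\epsilon-\frac\lambda2|\sigma'|^2, \tag{1.1}$$
where $\sigma'$ is the horizontal part of $\sigma$. The limit energy is
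$$\mathcal P^0(u)=\frac12\int(c^2|\nabla'u|^2+u_h^2)\,dx+\mathcal G_c\mathcal H^{d-1}(\mathcal J_u),\qquad c^2=1-\lambda+\kappa,\quad \mathcal G_c=f_\infty\!\int|e_1|\,d\nu. \tag{1.2}$$
Here $\mathcal J_u$ is the jump set, and derivatives of functions with jumps are approximate derivatives [2]. In the plane $\mathcal G_c=4f_\infty\int_0^1r^2J\,dr$; the factor $2\pi$ printed in [13] should be $4$.

The case $\kappa=\lambda=0$ is Lipton's model. The case $\lambda=0<\kappa$ is a brittle matrix reinforced by fibres or sheets, in the spirit of [11]. In the case $\kappa=\lambda$, a fraction of the horizontal stiffness is transferred from the bonds to a local term. Then $c=1$, and the limit has Lipton's modulus and toughness.

For $\kappa>0$ cracks must be horizontal, but their number, heights, shapes and motions are free. We show that the evolution follows the Griffith solution as long as that solution is regular and its front is slower than $\sqrt\kappa$. No further crack appears, and no energy is lost to short waves. The mechanism is that short waves carry horizontal momentum at most $\kappa^{-1/2}$ times their energy, so a slower front cannot emit them while conserving both quantities. This is Landau's criterion; see [19] for radiation by cracks in lattices, where it is violated.

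The closest earlier work is that of Lipton and Jha [16,17]. They recover the traction free condition and the kinetic relation for a straight crack, under hypotheses on the shape and advance of the softening zone of the nonlocal solutions. A flat crack is also treated in [15], and the vector case of [13] in [14]. We make no hypothesis on the nonlocal solutions after the initial time. For the sharp interface problem itself see [7].

The proof uses a relative energy with defects, as in [4], and a multiplier adapted to a timelike surface, as in Jerrard's work on semilinear waves [12]. It also needs a quantitative stability estimate for the crack tip. The tip is a Mumford–Shah minimizer [3] but has no calibration in the sense of [1]; see [6]. We calibrate only its odd part, using the classical Weierstrass field of translates (compare [5]). This suffices when all jumps are horizontal.

## 2. Peridynamic evolution

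We first describe the crack motions and the initial data. We then state the balance laws at positive horizon.

### 2.1 Crack motions and initial conditions

Let $\partial=(\partial_t,\nabla',\partial_h)$ and $\langle p,q\rangle=-p_tq_t+c^2p'\cdot q'+p_hq_h$. A *horizontal field* is $X=X^0\partial_t+X'\cdot\nabla'$, with smooth coefficients that depend on $(t,x')$ and are constant for large $|x'|$. Put $\operatorname{div}X=\partial_tX^0+\nabla'\cdot X'$. The crack tip profile and its harmonic conjugate are
$$S(y,h)=\operatorname{sign}(h)\sqrt{r-y},\qquad \tilde S=\sqrt{r+y},\qquad r=\sqrt{y^2+h^2}.$$
They satisfy $S\tilde S=h$, $S_y=-S/2r$ and $S_h=\tilde S/2r$.

**Definition 2.1.** A *regular crack motion* on $[0,T]$ is a displacement
$$w=\zeta(x)\,a(t,x')\,S(y(t,x'),h)+R(t,x)$$
with the following properties.

1. The function $y$ is smooth, equals $1$ for large $|x'|$, and satisfies $\langle\partial y,\partial y\rangle=1$ on the *front* $\{y=0\}$. The crack is $\Gamma(t)=\{y(t,\cdot)\le0\}\times\{0\}$.
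2. The amplitude $a>0$ is smooth, and $\zeta\in C_c^\infty$ equals $1$ near every $\Gamma(t)$.
3. The remainder $R$ is $C^1$ with compact support in $x$, and $|\partial^2R|+|\partial^2XR|\le C_Xr^{-1/2}$ for every horizontal field $X$ tangent to the front.
4. The crack is traction free, $w_h=0$ on $\Gamma(t)$. The body force $b=w_{tt}-c^2\Delta'w-w_{hh}$, computed off the crack, is bounded.

This is the classical form of the field near a moving front. The normal velocity is $v=-y_t/|\nabla'y|$, and the energy release rate is
$$\mathcal G=\frac\pi2a^2=\frac{K_{III}^2}{2\sqrt{c^2-v^2}},$$
where $K_{III}$ is the stress intensity factor. *Griffith's criterion* is the identity $\mathcal G=\mathcal G_c$ on the front. No symmetry in $h$ is assumed.

**Proposition 2.2.** *Every smooth family of smoothly bounded compact sets $\Gamma(t)\subset\{h=0\}$ with $|v|<c$ is the crack of a regular crack motion that obeys Griffith's criterion and has $b\in C^1([0,T];L^2)$.*

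**Definition 2.3.** Evolutions $u^\epsilon$ with body forces $b^\epsilon$ are *well prepared* for $w$ if $b^\epsilon\to b$ in $L^2((0,T)\times\mathbb R^d)$ and
$$u^\epsilon(0)\to w(0),\quad u^\epsilon_t(0)\to w_t(0)\ \text{ in }L^2,\qquad \mathcal P^\epsilon(u^\epsilon(0))\to\mathcal P^0(w(0)).$$

The fixed data $w(0),w_t(0),b$ are well prepared; see section 4.2.

### 2.2 Peridynamic evolutions and the balance of energy and momentum

The derivative of $W^\epsilon$ with respect to $s$ is $\tau=g-\lambda F''(\sqrt\ell s)\,\sigma'\cdot e$. In weak form the equation of motion is
$$\frac d{dt}\int u_t\varphi=\int(u_t\varphi_t-\kappa\nabla'u\cdot\nabla'\varphi+b\varphi)-\iint\tau\,D^\epsilon\varphi\,d\nu\,dx. \tag{2.1}$$

**Theorem 2.4 (Existence and balance laws).** *Let $\kappa>0$. For $u(0),\nabla'u(0),u_t(0)\in L^2$ and $b\in L^2((0,T)\times\mathbb R^d)$, equation (2.1) has a unique solution with $u,\nabla'u,u_t\in C([0,T];L^2)$. Put $\mathcal L^\epsilon=-\frac12u_t^2+\frac\kappa2|\nabla'u|^2+W^\epsilon$. For every horizontal field,*
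$$\frac d{dt}\int(u_tXu+X^0\mathcal L^\epsilon)=\int(\operatorname{div}X\,\mathcal L^\epsilon-\Pi^\epsilon+bXu), \tag{2.2}$$
*where, with summation over $t$ and the horizontal coordinates,*
$$\Pi^\epsilon=(-u_t\partial_tX^i+\kappa\nabla'u\cdot\nabla'X^i)\,\partial_iu+\int\tau\,D^\epsilon X^i\;\partial_iu(x+\epsilon\xi)\,d\nu .$$

Proposition 2.2 and Theorem 2.4 are proved in section 4.1.

## 3. The small horizon, sharp interface limit

### 3.1 Convergence to dynamic Griffith fracture

In this subsection $\kappa>0$, $w$ is a regular crack motion with $|v|<\sqrt\kappa$, and the evolutions $u^\epsilon$ are well prepared for $w$.

**Theorem 3.1 (Convergence).** *If $w$ obeys Griffith's criterion, then as $\epsilon\to0$:*

1. *$u^\epsilon\to w$ in $C([0,T];L^2)$;*
2. *$u^\epsilon_t\to w_t$ and $\sigma^\epsilon\to\nabla w$ strongly in $L^2((0,T)\times\mathbb R^d)$;*
3. *for each $\bar k>0$, the energy density of the bonds with $\ell s^2>\bar k$ converges to $\mathcal G_c\mathcal H^{d-1}\llcorner\Gamma(t)\,dt$, and that of the other bonds converges to $\frac12|\nabla w|^2dx\,dt$, as measures.*

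**Theorem 3.2 (Necessity of the criterion).** *If a subsequence of $u^\epsilon$ converges to $w$ in $L^1_{loc}$, then $w$ obeys Griffith's criterion.*

Theorem 3.1 is proved in section 4.8 and Theorem 3.2 in section 4.4. Taking $\kappa=\lambda$ gives the following.

**Corollary 3.3.** *Every regular Griffith motion of the isotropic wave equation $w_{tt}=\Delta w+b$ is the small horizon limit of the model (1.1), with the same data, for each $\kappa=\lambda\in(\max v^2,1)$.*

### 3.2 The role of the reinforcement

For $\kappa>0$, Theorem 3.2 shows that a regular limit crack cannot rest with $\mathcal G\neq\mathcal G_c$. This is false for the original model.

**Theorem 3.4 (Trapping).** *Let $d=2$, $\kappa=\lambda=0$ and $f'(k)=o(k^{-3/2})$. For every $\mathcal G>0$ there is a time independent regular crack motion with energy release rate $\mathcal G$ that is the limit of well prepared peridynamic equilibria.*

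The proof, in section 4.9, drills a vanishing stop hole at each tip.

**Remark 3.5.** The reinforcement fixes the orientation of cracks, so our results do not address kinking. They hold only while a regular solution exists. As in [13], bonds can heal, so the criterion is an equality for both signs of $v$. We do not decide whether the unreinforced model converges for fixed data with a running crack.

## 4. Mathematical underpinnings and analysis

Sections 4.2 and 4.3 pass to the limit in the balance laws, keeping track of a defect. Sections 4.4 and 4.5 compare the limit with $w$. Sections 4.6 and 4.7 establish the coercivity needed to close this comparison.

### 4.1 Existence of evolutions and of Griffith motions

**Proof of Theorem 2.4.** Fix $\epsilon$. Since $d\ge2$, the operator $D^\epsilon:L^2\to L^2(dx\,d\nu)$ is bounded. The force $g$ is Lipschitz in $s$, and $|g|\le C\ell^{-1/2}$, so $\sigma$ is bounded. Hence $s\mapsto\tau$ is Lipschitz on $L^2(dx\,d\nu)$. Thus (2.1) is a Lipschitz perturbation of $u_{tt}=\kappa\Delta'u$, and Duhamel's formula gives a unique solution.

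For the linear part, the identity with multiplier $Xu$ follows by mollification in $x'$. For the nonlocal part use
$$D^\epsilon(Xu)=X^i\partial_is+D^\epsilon X^i\,\partial_iu(x+\epsilon\xi),\qquad \int\tau\,\partial_is\,d\nu=\partial_iW^\epsilon,$$
and integrate by parts. ∎

**Proof of Proposition 2.2.** Since $|v|<c$, we can choose $y$ as in Definition 2.1. Let $\Box=-\partial_t^2+c^2\Delta'+\partial_h^2$ and set
$$w=\sqrt{2\mathcal G_c/\pi}\;\zeta\Big(S+\frac{\langle\partial y,\partial y\rangle-1}{4y}\,h^2S_y+\frac{\Box y}{2}\,h\tilde S\Big).$$
The functions $h^2S_y$ and $h\tilde S$ are homogeneous of degree $3/2$, are $C^{1,1}$ away from $r=0$, and have zero vertical derivative on the crack. Their Laplacians in $(y,h)$ are $-4yS_{yy}$ and $-2S_y$. These cancel the singular terms in
$$\Box S=(\langle\partial y,\partial y\rangle-1)S_{yy}+\Box y\,S_y .$$
Therefore $b=O(r^{1/2})$ and $b_t=O(r^{-1/2})$, and the claim follows. ∎

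### 4.2 Compactness and convergence

Concavity gives $kf'(k)\le f(k)$ and $kf'(k)\to0$. Hence
$$|\sigma|^2\le\int g^2d\nu\le2p^\epsilon,\qquad W^\epsilon\ge(1-\lambda)p^\epsilon .$$
Let $\mathsf M(u)$ be the measure $\frac12|\nabla u|^2dx+\mathcal G_c\mathcal H^{d-1}\llcorner\mathcal J_u$. We use the following results of Gobbino [9] and Gobbino and Mora [10].

**Lemma 4.1.** *One has $\int p^\epsilon(u)\le\mathsf M(u)(\mathbb R^d)$ for $u\in SBV$. Suppose $u^\epsilon$ is bounded in $L^2_{loc}$ and $p^\epsilon(u^\epsilon)$ in $L^1_{loc}$. Then a subsequence converges in $L^1_{loc}$ to some $u\in GSBV$. Let $\hat f\ge0$ be Borel, with $\hat f(k)/k\to\alpha/2$ at $0$ and $\hat f\to\beta$ at infinity. For bounded continuous $\varphi(x,\xi)\ge0$,*
$$\liminf\iint\varphi\,\frac{\hat f(\ell s^2)}{\ell}\,d\nu\,dx\ge\frac\alpha2\iint\varphi\,(e\cdot\nabla u)^2d\nu\,dx+\beta\int_{\mathcal J_u}\!\int\varphi\,|e\cdot\mathbf n|\,d\nu\,d\mathcal H^{d-1}.$$

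The compactness theorem is applied to truncations. For $\hat f=\min(\alpha k/2,\beta)$ the lower bound is proved by slicing, for each direction and each open set. The general case follows from this one. Indeed, $\hat f+\eta f$ dominates one such function with slope almost $\alpha/2$ and another with limit almost $\beta$, and the bulk and surface measures are mutually singular.

**Lemma 4.2.** *Let $u^\epsilon\to u$ in $L^1_{loc}$, with $\|u^\epsilon\|_2$ and $\int p^\epsilon$ bounded. Let $\gamma(k)$ be one of $2f'(k)$, $\sqrt{2f'(k)}$, $F''(\sqrt k)$. Then $\gamma(\ell s^2)s\rightharpoonup e\cdot\nabla u$ in $L^2(dx\,d\nu)$. There is $\delta>0$, equal to $1$ for $\gamma=2f'$, such that for bounded continuous $\varphi(x)\ge0$,*
$$\int\varphi\,p^\epsilon-\int\varphi\,d\mathsf M(u)\ge\frac\delta2\iint\varphi\,|\gamma s-e\cdot\nabla u|^2-o(1). \tag{4.1}$$

**Proof.** The set $\{\ell s^2>k_0\}$ has measure $O(\epsilon)$ for each $k_0>0$. The functions $\gamma s$ and $\bar s=s1_{\{\ell s^2\le1\}}$ are bounded in $L^2$, and their difference tends to zero in measure. Let $s^0$ be a weak limit of $\bar s$.

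Apply Lemma 4.1 to $u^\epsilon-q\cdot x$, with $\hat f=\min(k/2,1)$ and $\varphi$ of compact support. Since
$$\min\big(\tfrac12(s-q\cdot e)^2,\ell^{-1}\big)\le\tfrac12(\bar s-q\cdot e)^2+\ell^{-1}1_{\{\ell s^2>1\}},$$
expanding the squares gives $\iint\varphi\,(s^0-e\cdot\nabla u)\,q\cdot e\le C$, with $C$ independent of $q\in\mathbb R^d$. Thus $s^0=e\cdot\nabla u$.

Finally, choose $\delta$ with $\delta k\gamma^2\le2f$. Lemma 4.1 with $\hat f=f-\delta k\gamma^2/2$, which has $\alpha=1-\delta$ and $\beta=f_\infty$, gives (4.1). ∎

In particular $\sigma^\epsilon\rightharpoonup\nabla u$. Together with the first assertion of Lemma 4.1, this shows that fixed data are well prepared. Also $|\sigma^\epsilon-\nabla u|^2\le\int|g-e\cdot\nabla u|^2d\nu$, so (4.1) yields
$$\int\varphi\,W^\epsilon-\int\varphi\,\Big(d\mathsf M(u)-\frac\lambda2|\nabla'u|^2dx\Big)\ge(1-\lambda)\Big(\int\varphi\,p^\epsilon-\int\varphi\,d\mathsf M(u)\Big)-o(1). \tag{4.2}$$

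### 4.3 Energy and momentum for the limit flow

Let $\kappa>0$ and let $u^\epsilon$ be well prepared. Identity (2.2) with $X=\partial_t$ bounds the total energy $E^\epsilon(t)=\frac12\|u^\epsilon_t\|^2+\mathcal P^\epsilon(u^\epsilon)$. By Lemma 4.1 and Ascoli's theorem, a subsequence converges in $C([0,T];L^1_{loc})$ to some $u$.

The distributional derivatives $u_t$ and $\nabla'u$ belong to $L^\infty(0,T;L^2)$. Therefore $\mathcal J_{u(t)}$ has vertical normal, and its surface measure is $dx'$ times the counting measure on vertical lines.

Put $E(u)=\frac12\|u_t\|^2+\mathcal P^0(u)$ and define the *defect*
$$m=\big(\text{weak}^*\text{-}\lim E^\epsilon\big)-E(u)\in L^\infty(0,T).$$
We write $O(m)$ for a function of $t$ bounded by $Cm(t)$. Define
$$\mathcal L(u)=\tfrac12\langle\partial u,\partial u\rangle\,dx+\mathcal G_c\mathcal H^{d-1}\llcorner\mathcal J_u,$$
and let $\Pi$ be the symmetric bilinear form with $\Pi(p,p)=\langle p,\partial X^i\rangle p_i$.

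**Proposition 4.3.** *Let $X$ be horizontal and let $\Phi=\psi\,\theta(u)+\chi$. Here $\psi(t,x)$ is smooth, $\chi(t,x)$ is Lipschitz, both have compact support in $x$, and $\theta$ is smooth and bounded with bounded derivative. Set*
$$\mathcal A_u=\int u_t(Xu-\Phi)+\int X^0d\mathcal L(u),$$
$$\mathcal B_u=\int\operatorname{div}X\,d\mathcal L(u)+\int\big[\langle\partial u,\partial\Phi\rangle-\Pi(\partial u,\partial u)+b(Xu-\Phi)\big].$$
*Then $m\ge0$, and for almost every $t$,*
$$\mathcal A_u(t)+\mathfrak d(t)=\mathcal A_w(0)+\int_0^t\big(\mathcal B_u+O(m)\big),\qquad \mathfrak d=O(m). \tag{4.3}$$
*If $X^0-|X'|/\sqrt\kappa\ge\delta>0$, then $\mathfrak d\ge\delta m$.*

**Proof.** Test all quantities against nonnegative functions of time. By (4.1), (4.2) and Fatou's lemma, each of $\frac12u_t^2$, $\frac\kappa2|\nabla'u|^2$ and $W^\epsilon$ has a nonnegative defect against every bounded continuous weight $\varphi\ge0$. For $\varphi=1$ these defects add up to $m$. So against any bounded continuous weight they are $O(m)$. Moreover, the squared $L^2$ distances of
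$$u^\epsilon_t,\qquad \nabla'u^\epsilon,\qquad \sigma^\epsilon,\qquad \gamma(\ell s^2)s \tag{4.4}$$
from their weak limits are $O(m)$ in the limit. The same holds for translates by $\epsilon\xi$.

Consequently, take a product of two factors from (4.4) and a bounded coefficient that converges locally in measure. Its integral converges to the integral of the product of the limits, up to $O(m)$.

Now subtract (2.1), with $\varphi=\psi\theta(u^\epsilon)+\chi$, from (2.2). Apart from $\mathcal L^\epsilon$, each term is of the kind just described, or pairs a weakly with a strongly convergent factor. To see this, note that $F''(\sqrt\ell s)\to1$ in measure. Also $D^\epsilon[\theta(u^\epsilon)]=\bar\theta s$, where $\bar\theta$ is bounded and tends to $\theta'(u)$ locally in measure, and
$$\tau s=\big(\sqrt{2f'}\,s\big)^2-\lambda\,(F''s)\,\sigma'\cdot e .$$
The first moment $\int\tau e\,d\nu$ tends weakly to $\nabla u-\lambda(\nabla'u,0)$, which accounts for the modulus $c^2$. At $t=0$ the defect vanishes by Definition 2.3. This proves (4.3).

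The density in (2.2) is $X^0$ times the energy density, plus $u_tX'\cdot\nabla'u$. The last assertion follows by applying
$$|u_t\,X'\cdot\nabla'u|\le\frac{|X'|}{\sqrt\kappa}\Big(\frac12u_t^2+\frac\kappa2|\nabla'u|^2\Big)$$
to $u^\epsilon-u$. ∎

### 4.4 A field adapted to the front and the proof of Theorem 3.2

**Lemma 4.4.** *If $|v|<\sqrt\kappa$, there is a horizontal field with $X^0-|X'|/\sqrt\kappa\ge\delta>0$ and $Xy=0$ near the front. On the front, $V=X'/X^0$ is the normal velocity vector, and*
$$\operatorname{div}X=0,\qquad \Pi(\partial y,\cdot)=0.$$

**Proof.** Let $V_1=-y_t\nabla'y/|\nabla'y|^2$ near the front, cut off so that $|V_1|<\sqrt\kappa$. Solve the continuity equation for a density $\varrho>0$, with $\varrho(0)=1$, so that $X_1=\varrho(\partial_t+V_1\cdot\nabla')$ is divergence free.

Near the front let $Y\varphi=\langle\partial y,\partial\varphi\rangle/\langle\partial y,\partial y\rangle$, so that $Yy=1$. The commutator $X_2=[X_1,Y]$ satisfies $X_2y=0$. Take $X=X_1+yX_2$, with the second term cut off close to the front. Near the front,
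$$Xy=0,\qquad \operatorname{div}X=y\operatorname{div}X_2,\qquad [X,Y]=y[X_2,Y].$$
Differentiating $Xy=0$ gives $2\Pi(\partial y,p)=p\big([\langle\partial y,\partial y\rangle Y,X]\big)$. This vanishes on the front, where $\langle\partial y,\partial y\rangle=1$. ∎

**Proof of Theorem 3.2.** Take $\Phi=0$ and any horizontal $X$. Multiply the wave equation for $w$ by $Xw$ and integrate over $\{r>\rho\}$. There is no flux through the crack faces. The flux through $\{r=\rho\}$ is computed from
$$\oint\big(S_rS_y-\tfrac12|\nabla S|^2\cos\vartheta\big)\,r\,d\vartheta=-\frac\pi2,$$
where $\vartheta$ is the polar angle in the $(y,h)$ plane. Letting $\rho\to0$ and adding the variation of the crack area gives
$$\frac d{dt}\mathcal A_w=\mathcal B_w+\int_{\partial\Gamma(t)}(\mathcal G-\mathcal G_c)\frac{Xy}{|\nabla'y|}\,d\mathcal H^{d-2}. \tag{4.5}$$
Compare this with (4.3) for $u=w$. For the field of Lemma 4.4 we get $\delta m(t)\le C\int_0^tm$, so $m=0$. Then the last integral in (4.5) vanishes for every $X$, and $\mathcal G=\mathcal G_c$. ∎

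### 4.5 The relative energy

From now on $w$ obeys Griffith's criterion. After rescaling $u$ we may assume $\mathcal G_c=\pi/2$, so $a=1$ on the front.

We may even assume $a\equiv1$, by replacing $y$ with $a^2y$. Indeed,
$$aS(y,h)-S(a^2y,h)=a(1-a^{-2})\int_0^1hS_h\big(y,(1-\mu+\mu a^{-2})h\big)\,d\mu .$$
Since $1-a^{-2}$ is a smooth multiple of $y$, this difference can be absorbed into $R$.

Let $X$ be given by Lemma 4.4. Put $\psi=Xy/2y$, cut off in $h$ outside the support of $w$, and put $\chi=Xw-\psi w$. Then $\psi$ is smooth and vanishes for small $|y|$. The function $\chi$ is Lipschitz, because $XS-\psi S=-\psi h\tilde S/r$ on the support of $\zeta$.

**Truncation.** Let $\tilde u$ be the truncation of $u$ at $\pm M_0$, where $M_0=1+\sup|w|$. Choose $\theta$ equal to the identity on $[-M_0,M_0]$, and put
$$z=\tilde u-w,\qquad \tilde m=m+E(u)-E(\tilde u).$$
The set $\{|u|>M_0\}$ has measure at most $\|z\|^2$, and $\partial\tilde u=0$ on it. Its quadratic contributions to (4.3), and those of the jumps removed by truncation, are at most $C\tilde m$. Their contribution to $\mathcal A_u$ is at least a positive multiple of $\tilde m-m$. The remaining terms on this set are estimated by Young's inequality. Thus, for some $\delta'>0$ and with $\Phi=\psi\tilde u+\chi$,
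$$\mathcal A_{\tilde u}(t)+\delta'\tilde m(t)\le\mathcal A_w(0)+C\|z(t)\|^2+\int_0^t\big(\mathcal B_{\tilde u}+C\tilde m+C\|z\|^2\big). \tag{4.6}$$

Let $N(x')$ be the number of jumps of $\tilde u$ on the vertical line through $x'$. Write $[z]$ for the upper trace minus the lower trace. For $q$ of compact support, absolutely continuous on almost every vertical line, define
$$\Lambda(q)=\int\Big(\sum_hq\,[z]\Big)dx'=-\int(q_hz+qz_h)\,dx .$$
For $\varphi=\varphi(t,x')$ set
$$\mathcal L_{\rm rel}(\varphi)=\frac12\int\varphi\,\langle\partial z,\partial z\rangle+\frac\pi2\int\varphi\,(N-1_{y<0})\,dx'-\Lambda(\varphi w_h),$$
and define the relative energy
$$\mathcal A=\int z_t(Xz-\psi z)+\mathcal L_{\rm rel}(X^0).$$

**Lemma 4.5.** *For almost every $t$,*
$$\mathcal A(t)+\delta'\tilde m(t)\le C\|z(t)\|^2+\int_0^t\big(\mathcal B+C\tilde m+C\|z\|^2\big),$$
*where*
$$\mathcal B=\mathcal L_{\rm rel}(\operatorname{div}X)+\int\big[\langle\partial z,\partial(\psi z)\rangle-\Pi(\partial z,\partial z)\big]-\Lambda\big((Xw)_h+\psi w_h\big).$$

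**Proof.** Since $X\tilde u-\Phi=Xz-\psi z$, we have $\mathcal A=\mathcal A_{\tilde u}-\mathcal C-\int X^0d\mathcal L(w)$, where
$$\mathcal C=\int\big[w_t(Xz-\psi z)+X^0\langle\partial w,\partial z\rangle\big]+\Lambda(X^0w_h).$$
The derivative $z_t$ cancels in $\mathcal C$, so $\mathcal C$ is continuous in time and $\mathcal C(0)=0$.

For smooth $z$, test the wave equation for $w$ with $Xz-\psi z$ and use
$$X\langle\partial w,\partial z\rangle=\langle\partial Xw,\partial z\rangle+\langle\partial w,\partial Xz\rangle-2\Pi(\partial w,\partial z).$$
The result is
$$\dot{\mathcal C}=\int\big[b(Xz-\psi z)+\langle\partial Xw,\partial z\rangle+\langle\partial w,\partial(\psi z)\rangle+\operatorname{div}X\,\langle\partial w,\partial z\rangle-2\Pi(\partial w,\partial z)\big].$$

For general $z$ we mollify. All coefficients lie in $L^2$. The coefficient $q=(Xw)_h+(\psi+\operatorname{div}X)w_h$ of $z_h$ is continuous across the crack and has $q_h\in L^1$. As $z$ is bounded, the formula persists with the extra term $\Lambda(q)$.

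Since $X$ is tangent to the front,
$$\frac d{dt}\int X^0d\mathcal L(w)=\int\big[\langle\partial w,\partial Xw\rangle-\Pi(\partial w,\partial w)\big]+\int\operatorname{div}X\,d\mathcal L(w).$$
Subtract both formulas from (4.6) and use $\Phi=\psi z+Xw$. ∎

### 4.6 Estimates on vertical lines

Fix $t$ and a small $r_0\in(0,1)$, to be chosen in section 4.8. Put $\omega=\min(r,r_0)$ and $\omega_0=\omega|_{h=0}$, and define
$$H=\min\Big(\frac{z^2}{\omega},\frac{|z|}{\sqrt\omega}\Big),\qquad K=\min\Big(\frac{z^2}\omega,1\Big)\le H .$$
On each vertical line set
$$\Sigma=\sum_{\text{jumps of }\tilde u}\omega-\omega_01_{y<0},\qquad n=\int\omega z_h^2\,dh+|\Sigma| .$$
Call a compactly supported $q$ *admissible* if $|q|\le C\omega^{1/2}$, $|q_h|\le C\omega^{-1/2}$ and $q=0$ on $\Gamma(t)$.

**Lemma 4.6.** *One has $\omega_0|N-1_{y<0}|\le|\Sigma|$. For each admissible $q$ and each $\eta>0$,*
$$(|\Sigma|-\Sigma)+\Big|\sum_hq[z]\Big|\le\eta\,n+C_\eta\int H\,dh .$$

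**Proof.** The first claim holds because $\omega\ge\omega_0$.

Suppose $y<0$ and $\tilde u$ has no jump in $(-l,l)$, where $0<l\le\omega_0$. The jump of $z$ at $0$ then has size $2\sqrt{2|y|}$, so one trace of $|z|$ is at least $\sqrt{\omega_0}$. On the adjacent interval of length $l$, either $|z|\ge\frac12\sqrt{\omega_0}$ throughout, or $z$ oscillates by at least $\frac12\sqrt{\omega_0}$. Hence
$$1\le C\Big(\frac l{\omega_0^2}\int\omega z_h^2+\frac1l\int K\Big). \tag{4.7}$$
Now $\Sigma<0$ only when $y<0$ and $N=0$, and then $\Sigma=-\omega_0$. Taking $l$ to be a small multiple of $\omega_0$ bounds $|\Sigma|-\Sigma$.

Next write $z=z_1+z_2$, where $z_1$ is the truncation of $z$ at $\pm\delta\sqrt\omega$. Integration by parts gives
$$\Big|\sum q[z_2]\Big|\le C\int_{|z|>\delta\sqrt\omega}\Big(\frac{|z|}{\sqrt\omega}+\sqrt\omega\,|z_h|+1\Big)\le\frac\eta4n+C_{\delta,\eta}\int H .$$
Also $|\sum q[z_1]|\le2\delta\sum|q|\sqrt\omega$, where the last sum runs over the jumps of $\tilde u$. If $y>0$ or $N\ge2$, that sum is at most $C\Sigma$.

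The remaining case is $y<0$ with a single jump, at height $h_1$. Since $q(0)=0$,
$$|q|\sqrt\omega\le C\min(|h_1|,\omega(h_1))\le C(l+\Sigma),\qquad l=\min(|h_1|,\omega_0).$$
By (4.7), $l\le C(n+\int K)$. Choosing $\delta$ small completes the proof. ∎

### 4.7 Stability of the crack tip

Near the front, use coordinates $(\varsigma,y,h)$, where $\varsigma$ is the point of $\partial\Gamma(t)$ nearest to $x'$. In this section $\varsigma$ is fixed. Gradients refer to $(y,h)$, and area integrals are taken over subsets of the disc $r<r_0$. The function $U=S+z=\tilde u-R$ has the same jumps as $\tilde u$.

Put $\beta=1-\omega/r_0$ and
$$\mathcal R_S=\frac12\int\beta|\nabla z|^2+\int\Big(\frac\pi2\sum_{\mathcal J_U}\beta-\frac\pi2\beta(y,0)1_{y<0}-\sum_h\beta S_h[z]\Big)dy,$$
$$\mathcal N_\varsigma=\int rz_y^2+\int_{|y|<r_0}n\,dy .$$

For $h>0$ let $U_o$ and $U_e$ be the odd and even parts of $U$ in $h$, and let $z_o=U_o-S$. The translates of $S$ in $y$ define the field
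$$\Psi(h,U)=\Big(-\frac14\log(U^4+h^2),\ \frac12\arctan\frac{U^2}h\Big),\qquad \phi=\partial_U\Psi=\frac{(-U^3,\ hU)}{U^4+h^2}.$$
Direct computation gives $\phi(h,S)=\nabla S$ and $\partial_h\Psi_2=-\frac12|\phi|^2$. Below, $\phi$ is evaluated at $U_o$. Define
$$P=\Psi(h,U_o)-\Psi(h,S)-z_o\nabla S,$$
$$\mathcal D=\int\big(|\nabla U_o-\phi|^2+|\nabla U_e|^2\big)+\int_{\mathcal J_{U_o}}\Big(\frac\pi2-\Big|\Big[\arctan\frac{U_o^2}h\Big]\Big|\Big)d\mathcal H^1\ \ge0 .$$
Both integrals in $\mathcal D$ are restricted to $h>0$, $r<r_0/2$.

**Lemma 4.7.** $\ \mathcal R_S\ge\frac12\mathcal D-\frac2{r_0}\int|P|$.

**Proof.** Integrating the derivative of the bounded function $\Psi_2(h,U_o)$ along vertical lines gives
$$\int|\phi|^2dh\le C\Big(\int|\partial_hU_o|^2dh+N+1\Big).$$
So $\phi\in L^2$, which justifies the integrations below. Off the jump set,
$$|\nabla z_o|^2=|\nabla U_o-\phi|^2+2\operatorname{div}P .$$
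Multiply by $\beta$ and integrate over $h>0$. The jump and boundary terms that contain $S_h$ cancel those in $\mathcal R_S$.

As $h\downarrow0$, $\Psi_2(h,S)\to\frac\pi41_{y<0}$. Likewise $\Psi_2(h,U_o)\to\frac\pi4$ if $U$ jumps at $h=0$. Otherwise it tends to $0$, because then $U_o^2\le h\int_0^h|\partial_hU_o|^2=o(h)$. Hence all terms on the axis cancel, and
$$\mathcal R_S=\int_{h>0}\Big(\beta|\nabla U_o-\phi|^2+\beta|\nabla U_e|^2-2\nabla\beta\cdot P\Big)+\int\Big(\frac\pi2\sum_{\mathcal J_U,\,h\ne0}\beta-\sum_{h>0}\beta\Big[\arctan\frac{U_o^2}h\Big]\Big)dy .$$
If $U_o$ jumps at height $h$, then $U$ jumps at $h$ or at $-h$. The lemma follows. ∎

**Lemma 4.8.** *For $\eta>0$, $L\ge1$ and $0<\rho\le r_0/4$,*
$$\int(H+|P|)\le\eta\,\mathcal N_\varsigma+C_\eta Z,\qquad Z=L\rho\,\mathcal D+\frac L\rho\int z^2+\mathrm e^{-L/2}.$$
*The constant $C_\eta$ does not depend on $L$, $\rho$, $\varsigma$ or $t$.*

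**Proof.** *Step 1: the odd part along rays.* Fix a small angle $\alpha$ and consider polar angles $\alpha\le\vartheta<\pi$. There $S$ is comparable with $\sqrt r$. Constants in this step depend on $\alpha$.

For $U_o>0$ put $\Theta=y+\frac12(U_o^2-h^2/U_o^2)$. This function is increasing in $U_o$, vanishes at $U_o=S$, and satisfies
$$\nabla\Theta=(U_o+h^2U_o^{-3})(\nabla U_o-\phi).$$
Choose $c_1>0$ so that $|\Theta|\ge c_1r$ when $|z_o|\ge S/2$. Set $\Xi=\min(|\Theta|,c_1r)$, with $\Xi=c_1r$ for $U_o\le0$. Then $\Xi^2/r^2$ is comparable with $\min(z_o^2/r,1)$, and off the jumps
$$\partial_r\Xi\ge-C\sqrt r\,|\nabla U_o-\phi| .$$
At a jump of $\Xi$, one trace of $U_o$ lies in $(S/2,3S/2)$. So the surface density in $\mathcal D$ is at least a positive multiple of $\sin\vartheta$ there.

Let $M(\vartheta)$ be the essential supremum of $\Xi$ over $r<\rho$ on the ray of angle $\vartheta$. Integrate outward, stopping at the first jump of $\Xi$ or at a radius $r'\in(\rho,2\rho)$. Since $\Xi\le c_1r$, this gives
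$$M^2\le C\Big(\Xi(r')^2+\rho\int_0^{2\rho}|\nabla U_o-\phi|^2\,r\,dr+\sum_{\text{jumps of }\Xi,\ r<2\rho}r^2\Big).$$
On horizontal jump sets, $d\vartheta=r^{-1}\sin\vartheta\,d\mathcal H^1$. Averaging in $r'$ and integrating in $\vartheta$ therefore yields
$$\int M^2d\vartheta\le C\Big(\rho\mathcal D+\rho^{-1}\int z^2\Big).$$
Next, $\int_0^\rho\min(M^2/r^2,1)\,r\,dr\le(1+L)M^2+\mathrm e^{-L}$. For $r>\rho$ we use $z_o^2/r\le z_o^2/\rho$. Thus
$$\int_{\vartheta>\alpha}\min(z_o^2/r,1)\le C_\alpha Z. \tag{4.8}$$

If $|z_o|\ge S/2$ and $r<\rho$, then $c_1r\le M$. Also $\log(2r/h)\le L+1$ outside a sector of angle $O(\mathrm e^{-L})$. Hence
$$\int_{y<0,\ |z_o|\ge S/2}\log\frac{2r}h\le CZ. \tag{4.9}$$

*Step 2: the even part.* On almost every horizontal line with $0<h<\rho$,
$$\sup_{|y|<\rho}U_e^2\le C\int_{-\rho}^\rho\big(\rho|\partial_yU_e|^2+\rho^{-1}U_e^2\big)\,dy .$$
For $h>\mathrm e^{-L}$ we have $\int_{-\rho}^\rho dy/r\le CL$. The remaining strip has area $O(\mathrm e^{-L})$, and $r>\rho$ is treated as before. Therefore $\int\min(U_e^2/r,1)\le CZ$.

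*Step 3: the thin sector ahead of the tip.* Let $0<y<\rho$ and $l=y\tan\alpha$. If $N\ge1$, then $\Sigma\ge y$, so $\int_{|h|<l}K\le C\alpha n$. If $N=0$, the fundamental theorem of calculus applied to $\min(|z|,\sqrt y)$ gives
$$\int_{|h|<l}K\,dh\le C\int_{l<h<2l}K\,dh+C\alpha^2n .$$
Combining this with (4.8) and Step 2 gives
$$\int K\le C\alpha\,\mathcal N_\varsigma+C_\alpha Z, \tag{4.10}$$
where $C$ is independent of $\alpha$.

*Step 4: large values of $z$.* Put $\hat z=(|z|-\sqrt r)_+$, so that $H\le K+\hat z/\sqrt r$. Integrate $\beta\hat z\,r^{-1/2}$ by parts in $y$, using $|\int_0^yr^{-1/2}dy|\le2\sqrt r$. As $z$ is bounded,
$$\int H\le C\int K+C\int_{|z|>\sqrt r}\sqrt r\,|z_y|\le\eta\,\mathcal N_\varsigma+C_\eta\int K .$$
Choosing $\alpha$ small in (4.10) proves the asserted bound for $H$.

*Step 5: the remainder $P$.* Let $H_o=\min(z_o^2/r,|z_o|/\sqrt r)$, so that $\int H_o\le C\int H$. We have $|\phi|\le C/(|U|+\sqrt h)$ and $|\partial_U\phi|\le C/(U^2+h)$. Treating $z_o^2\le h$ and $z_o^2>h$ separately gives
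$$|P|\le C\log(1+\bar z^2/h)+CH_o,\qquad \bar z=\min(|z_o|,\sqrt r).$$
For $h\ge|y|$ this is at most $CH_o$. For $y<0$, Taylor's formula gives $|P|\le CH_o$ when $|z_o|<S/2$, and (4.9) covers the other points.

It remains to treat $0<h<y$. There we may replace $\bar z$ by $\min(|z_o|,\sqrt y)$. If $N=0$, then $\bar z(0)=0$, and Hardy's inequality gives
$$\int\frac{\bar z^2}h\le\delta y\int\frac{\bar z^2}{h^2}+\frac1{\delta y}\int\bar z^2\le C\delta n+\frac C\delta\int H_o .$$
If $N\ge1$, the heights $h<\delta y$ contribute at most $C\sqrt\delta\,y\le C\sqrt\delta\,n$. The other heights contribute at most $C\delta^{-1}\int H_o$. Choose $\delta$ small, and then apply the bound for $H$. ∎

### 4.8 Proof of Theorem 3.1

Let
$$\dot z=z_t+V\cdot\nabla'z,\qquad Q(p)=c^2|p|^2-(V\cdot p)^2\ge(1-\lambda)|p|^2,\qquad \mathcal N=\int\omega|\nabla'z|^2dx+\int n\,dx'.$$
Completing the square gives
$$\mathcal A=\frac12\int X^0\dot z^2-\int\psi zz_t+\mathcal R(X^0), \tag{4.11}$$
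where, for a Lipschitz weight $\varphi(x)$,
$$\mathcal R(\varphi)=\frac12\int\varphi\,\big(Q(\nabla'z)+z_h^2\big)+\frac\pi2\int\Big(\sum_{\mathcal J_{\tilde u}}\varphi-\varphi(x',0)1_{y<0}\Big)dx'-\Lambda(\varphi w_h).$$

*Coercivity.* We split $X^0=X^0\beta+X^0\omega/r_0$. The positive constants $c_0$ and $C_0$ below do not depend on $r_0$. Since $X^0\omega w_h$ is admissible, Lemma 4.6 gives
$$\mathcal R(X^0\omega)\ge c_0\mathcal N-C\int H .$$

Near the front write $dx'=j\,dy\,d\varsigma$, put $\varphi_0=(X^0j)|_{y=0}$, and let $\nabla_\parallel z$ be the part of $\nabla'z$ tangent to $\partial\Gamma(t)$ at $\varsigma$. On the front $(c^2-v^2)|\nabla'y|^2=1$. Hence
$$Q(\nabla'z)=z_y^2+c^2|\nabla_\parallel z|^2+O(|y|)\,|\nabla'z|^2 .$$
Replacing $X^0j$ by $\varphi_0$ changes the bulk and surface terms of $\mathcal R(X^0\beta)$ by at most $C_0\mathcal N$. For the surface term this uses the first claim of Lemma 4.6. The function $\beta(X^0w_h-\varphi_0S_h/j)$ is admissible. Therefore
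$$\mathcal R(X^0)\ge\int\varphi_0\mathcal R_S\,d\varsigma+c_0\int\beta|\nabla_\parallel z|^2+\Big(\frac{c_0}{r_0}-C_0\Big)\mathcal N-C\int H .$$

Fix $r_0$ so that $c_0/r_0-C_0\ge1$. Apply Lemmas 4.7 and 4.8, first choosing $\eta$ small and then $\rho$ a small multiple of $1/L$. The terms in $\mathcal N$ and $\mathcal D$ are absorbed. Outside $\{r<r_0\}$ we have $H\le z^2/r_0$. With
$$\mathcal F=\|\dot z\|^2+\mathcal N+\int\beta|\nabla_\parallel z|^2+\int H+\tilde m,$$
and since $\psi$ vanishes for small $|y|$, (4.11) gives for every $L\ge1$
$$\mathcal F\le C(\mathcal A+\delta'\tilde m)+CL^2\|z\|^2+C\mathrm e^{-L/2}. \tag{4.12}$$

*The source terms.* We claim that $|\mathcal B|+\|z\|^2\le C\mathcal F$.

- Since $z$ is bounded, $\|z\|^2\le C\int H$.
- By Lemma 4.4, $|\operatorname{div}X|\le C\omega_0$, and $\operatorname{div}X\,w_h$ is admissible. So Lemma 4.6 bounds $\mathcal L_{\rm rel}(\operatorname{div}X)$.
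- The function $(Xw)_h+\psi w_h$ vanishes on the crack and equals $(XR)_h$ near $r=0$. It is therefore admissible.
- On the front, the kernel of $\partial z\mapsto(\dot z,\nabla_\parallel z,z_h)$ is spanned by $\partial y$. Also $\Pi(\partial y,\cdot)=0$ there, and $\Pi$ does not involve $z_h$. Hence $|\Pi(\partial z,\partial z)|\le C(\dot z^2+\beta|\nabla_\parallel z|^2+\omega|\nabla'z|^2)$.
- The term containing $\psi$ is supported where $\omega$ is bounded below.

*Conclusion.* Since $z(0)=0$ and $V$ is smooth, $\|z(t)\|\le C\int_0^t\|\dot z\|$. Lemma 4.5 and (4.12) now give, with $C$ independent of $L$,
$$\mathcal F(t)\le C\int_0^t\mathcal F+CL^2\Big(\int_0^t\sqrt{\mathcal F}\Big)^2+C\mathrm e^{-L/2}.$$
We finish as in Yudovich's uniqueness argument. Suppose $\mathcal F=0$ almost everywhere on $(0,t_1)$, starting with $t_1=0$. The function $\mathcal F$ is bounded, so
$$G=\operatorname*{ess\,sup}_{t>t_1}\mathrm e^{-2AL(t-t_1)}\mathcal F(t)$$
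is finite. It satisfies $G\le(C/2A+C/A^2)G+C\mathrm e^{-L/2}$. For a large $A$ independent of $L$ and $t_1$, we conclude that
$$\mathcal F(t)\le2C\,\mathrm e^{2AL(t-t_1)-L/2}.$$
Letting $L\to\infty$ shows that $\mathcal F=0$ up to time $t_1+1/(4A)$. After finitely many steps, $\mathcal F=0$ on $(0,T)$.

Thus $u=w$ and $m=0$ for every subsequential limit, so the whole family converges. The quantities (4.4) converge strongly, which proves assertion 2. Assertion 1 follows by integration in time. By (4.2) the total bond energy converges. Lemma 4.1, applied to $f1_{\{k>\bar k\}}$ and $f1_{\{k\le\bar k\}}$, then gives assertion 3. ∎

### 4.9 Proof of Theorem 3.4

Take $w=a\zeta S(y(x_1),h)$ with $\frac\pi2a^2=\mathcal G$. Here $\{y\le0\}=[-1,1]$ and $y=|x_1|-1$ near $\pm1$. Near the tips, $r$ is the distance to the tip and $b=-\Delta w$ vanishes.

Let $\zeta_0(r)$ be a cutoff supported there and equal to $1$ near the tips. Define $w_\delta=1+2\sup|w|$ on the two discs $r\le\delta$, and
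$$w_\delta=(1+\delta\zeta_0/r)\,w$$
outside them. The function $S/r$ is harmonic, and $\partial_r(\sqrt r+\delta/\sqrt r)=0$ at $r=\delta$. So $w_\delta$ is piecewise smooth and has zero normal derivative on both sides of its jump set. Its jump is bounded away from zero. As $\delta\to0$,
$$w_\delta\to w,\quad -\Delta w_\delta\to b\ \text{ in }L^2,\qquad \mathcal P^0(w_\delta)\to\mathcal P^0(w).$$

The function $w_\delta$ is a peridynamic equilibrium for the body force
$$b^{\epsilon,\delta}=-\frac2\epsilon\int g\,J\,d\xi .$$
We claim that $b^{\epsilon,\delta}\to-\Delta w_\delta$ in $L^2$ for fixed $\delta$. At distance greater than $\epsilon$ from the jump set, pairing $\xi$ with $-\xi$ and using Taylor's formula gives bounded convergence.

The remaining layer has area $O(\epsilon)$. There, bonds joining different sides have $g=o(\sqrt\epsilon)$ by the assumption on $f'$. They contribute $o(\epsilon^{-1/2})$ to the force.

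The other bonds have $g=e\cdot\nabla w_\delta+O(\epsilon)$. Away from the two corners they fill, up to area $O(\epsilon)$ in $\xi$, a set symmetric about the normal. The tangential part cancels, and the normal derivative is $O(\epsilon)$. Near the corners $\nabla w_\delta=O(\epsilon)$, since the two Neumann conditions meet at a right angle. These bonds therefore contribute $O(1)$, and the claim follows.

By Lemma 4.1, $\mathcal P^\epsilon(w_\delta)\to\mathcal P^0(w_\delta)$. Letting $\delta=\delta(\epsilon)\to0$ slowly gives well prepared equilibria that converge to $w$. ∎
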